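\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bP}{\mathbf{\Psi}}
\newcommand{\tP}{\widetilde{\mathbf{\Psi}}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\hL}{\widehat{L}}

\begin{document}

\title[A direct proof of the twisted $Q\widetilde{Q}$-systems]{A direct proof of the $Q\widetilde{Q}$-systems for twisted quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $Q\widetilde{Q}$-systems for twisted quantum affine algebras, which were conjectured by Frenkel and Hernandez and first proved by Wang. The two $q$-characters involved are computed from the quadratic Drinfeld relations, in the same way for all twisted types. The proof uses no Kirillov--Reshetikhin modules, no shuffle algebras and no comparison with non-twisted types.
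\end{abstract}

\maketitle

\section{Introduction}

The $Q\tQ$-systems are functional relations which occur on both sides of the ODE/IM correspondence. For twisted quantum affine algebras they are identities in a Grothendieck ring, conjectured by E.~Frenkel and D.~Hernandez \cite[Conjecture~3.3]{FH18} and proved by K.~Wang \cite{W}. Our purpose is to derive them directly from the Drinfeld relations.

The prototype is the quantum Wronskian relation of V.~Bazhanov, S.~Lukyanov and A.~Zamolodchikov \cite{BLZ}. It was extended to other Lie algebras, on the side of opers, by D.~Masoero, A.~Raimondo and D.~Valeri \cite{MRV}. For non-twisted types, it was realized in \cite{FH18} in the category $\cO$ of the Borel subalgebra, introduced by D.~Hernandez and M.~Jimbo \cite{HJ}. There $Q$ is the normalized class of a positive prefundamental representation $L^+_{i,a}$, and $\tQ$ is that of another simple module $X_{i,a}$. The relation is a short calculation once the $q$-characters of these two modules are known up to constant factors. The difficulty is to find these $q$-characters.

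In \cite{W}, the prefundamental representations are built as limits of Kirillov--Reshetikhin modules, whose $q$-characters come from the non-twisted types by the folding theorem of \cite{H10}. The $q$-character of $X_{i,a}$ is bounded from above with the Drinfeld coproduct. It is then determined by reductions to rank one as in \cite{FHR}, with a separate calculation in type $A_{2n}^{(2)}$.

A second route is now available. Using shuffle algebras, A.~Negu\c{t} and K.~Wang \cite{NW} proved a general folding theorem for the $q$-characters of simple modules over shifted quantum loop algebras, which transfers $QQ$-systems from non-twisted to twisted types. Shifted modules and Borel modules are linked by a factorization of $q$-characters, obtained for non-twisted types in the work of A.~Negu\c{t} \cite{N} and of D.~Hernandez and A.~Negu\c{t} \cite{HN}, again with shuffle algebras. These results are far more general than what the $Q\tQ$-systems require.

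We work in the graded dual of a simple module. It is generated by one vector $\xi_0$ under the modes $x^+_{j,m}$, $m\geq 0$. The quadratic relation shows that if the large modes kill the generator of such a module, then all its $l$-weights are constant multiples of the first one. This settles the case of $L^+_{i,a}$. For $X_{i,a}$ the large modes do not kill $\xi_0$, but they only produce a single string of vectors $\xi_0,\xi_1,\xi_2,\dots$. These vectors generate a filtration. The previous observation applies to each of its quotients, and a lowering operator identifies consecutive quotients.

This differs from the earlier proofs in three respects.
\begin{itemize}
\item We quote only structural facts about the algebra, all stated in Sections~\ref{sec:twisted} and~\ref{sec:borel}. No $q$-character formula is quoted, twisted or not.
\item The constant factors are never computed or bounded. We only show that the same factor occurs at each step of the filtration.
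\item There is no reduction to rank one. The fixed nodes and the type $A_{2n}^{(2)}$ enter only through one partial fraction expansion (Lemma~\ref{lem:coeff}).
\end{itemize}

Several ideas are borrowed. The induction in Theorem~\ref{thm:simples} is that of E.~Mukhin and C.~Young \cite{MY}, applied to the dual module. The vanishing of large modes on positive prefundamental representations appears in \cite{FH15,FJMM,W}; we reverse the order of the argument and deduce the $q$-character from it. The string $(\xi_k)$ is modelled on the explicit modules over shifted algebras in \cite{H23}. That the constant factor comes from the nilpotent part of the shift of modes is the point of view of \cite{N}. The use of the braid group to control coproducts follows \cite{Be,D00}.

In Section~\ref{sec:twisted}, we recall the Drinfeld relations and introduce the $l$-weights which we need.

In Section~\ref{sec:borel}, we place the Borel subalgebra inside the algebra of non-negative modes, and we derive a coproduct formula.

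In Section~\ref{sec:O}, we describe the duals of the simple objects of the category $\cO$ and we check that the $q$-character is an injective ring homomorphism.

In Section~\ref{sec:QQ}, we state the $Q\tQ$-systems (Theorem~\ref{thm:QQ}), compute the two $q$-characters and conclude.

\section{Twisted quantum affine algebras}\label{sec:twisted}

This section fixes the notation. Throughout, $q\in\C^*$ is not a root of unity, and a square root of $q$ is chosen.

\subsection{Generators and relations}

Let $\mathfrak{g}$ be a simply laced simple Lie algebra with Cartan matrix $(C_{i,l})_{i,l\in I}$. We write $l\sim i$ when $C_{i,l}=-1$. Let $\sigma$ be a diagram automorphism of order $M\in\{2,3\}$, and let $\omega$ be a primitive $M$th root of unity. We fix a set $J\subset I$ of representatives of the $\sigma$-orbits which forms a connected subdiagram; in type $A_{2n}$ we take $J=\{1,\dots,n\}$. Put $N_j=M$ if $\sigma(j)=j$, and $N_j=1$ otherwise.

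Let $C^\sigma$ be the associated twisted affine Cartan matrix, indexed by $J\sqcup\{0\}$. The twisted quantum loop algebra $U=\mathcal{U}_q(\mathcal{L}\mathfrak{g}^\sigma)$ is the Drinfeld--Jimbo algebra of $C^\sigma$, with generators $e_j^\pm$, $k_j^{\pm1}$ and with the canonical central element set equal to $1$. Thus $k_0$ is a Laurent monomial in the $k_j$, $j\in J$. The coproduct is
\[
\Delta(k_j)=k_j\otimes k_j,\quad \Delta(e^+_j)=e^+_j\otimes1+k_j\otimes e^+_j,\quad \Delta(e^-_j)=e^-_j\otimes k_j^{-1}+1\otimes e^-_j .
\]

The algebra $U$ is also generated by the Drinfeld generators $x^\pm_{j,m}$ and $\phi^\pm_{j,m}$, where $j\in J$ and $m\in\Z$ \cite{D12,D15}. We have $x^+_{j,0}=e_j^+$, $\phi^\pm_{j,0}=k_j^{\pm1}$, and $\phi^\pm_{j,m}=0$ for $\pm m<0$. These generators vanish unless $N_j$ divides $m$. \emph{Whenever we let a mode of $x_j^\pm$ or $\phi_j^\pm$ vary, it runs over multiples of $N_j$.} We set
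\[
\phi_{j,m}=\phi^+_{j,m},\qquad \phi_j(u)=\sum_{m\geq0}\phi_{j,m}u^m,\qquad x^+_j(z)=\sum_{m\in\Z} x^+_{j,m}z^{-m},
\]
and, for $l,j\in J$,
\[
g_{lj}(u)=\prod_{r=1}^M\frac{q^{C_{l,\sigma^r(j)}}-\omega^ru}{1-q^{C_{l,\sigma^r(j)}}\omega^ru}.
\]
This is a function of $u^M$ if $l$ or $j$ is fixed by $\sigma$.

We normalize $U$ as in \cite{H10,W}, except that $x^-_{j,m}$ is rescaled so that no constant appears in \eqref{eq:comm}. The $\phi^\pm_{j,m}$ commute with each other, and the only other Drinfeld relations that we use are
\begin{gather}
\begin{aligned}
\phi_l(u)^{-1}x^+_{j,m}\,\phi_l(u)&=g_{lj}(ut)^{-1}x^+_{j,m},\\
\phi_l(u)\,x^-_{j,m}\,\phi_l(u)^{-1}&=g_{lj}(ut)^{-1}x^-_{j,m},
\end{aligned}\label{eq:phix}\\
[x^+_{j,m},x^-_{l,p}]=\delta_{jl}\,(\phi^+_{j,m+p}-\phi^-_{j,m+p}),\label{eq:comm}\\
\begin{aligned}
&\prod_{r=1}^M\bigl(z-\omega^rq^{C_{l,\sigma^r(j)}}w\bigr)\,x_l^+(z)x_j^+(w)\\
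&\qquad\qquad=\prod_{r=1}^M\bigl(q^{C_{l,\sigma^r(j)}}z-\omega^rw\bigr)\,x_j^+(w)x_l^+(z).
\end{aligned}\label{eq:quad}
\end{gather}
In \eqref{eq:phix} we expand in powers of $u$, and $t^sx^\pm_{j,m}$ stands for $x^\pm_{j,m+s}$. We need \eqref{eq:quad} only in the following form.

\begin{lemma}\label{lem:str}
The product $x^+_{l,p}x^+_{j,m}$ is a linear combination of the elements
\[
x^+_{l,p+s}x^+_{j,m-s}\quad(1\leq s\leq M),\qquad x^+_{j,m-s}x^+_{l,p+s}\quad(0\leq s\leq M).
\]
\end{lemma}

\begin{proof}
Take the coefficient of $z^{-p}w^{M-m}$ in \eqref{eq:quad}. The coefficient of $w^M$ in the polynomial on the left is non-zero.
\end{proof}

Let $U^\pm$ be the subalgebra generated by the $x^\pm_{j,m}$, and $U^0$ the one generated by the $\phi^\pm_{j,m}$.

\begin{theorem}[{\cite[Proposition~4.3, Theorem~9.2]{D15}}]\label{thm:tri}
Multiplication is a linear isomorphism $U^-\otimes U^0\otimes U^+\to U$. The algebra $U^0$ is the polynomial ring over $\C[k_j^{\pm1}]_{j\in J}$ in the $\phi^\pm_{j,\pm m}$, $m>0$.
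\end{theorem}

\subsection{Weights and $l$-weights}

A \emph{weight} is an element of the group $(\C^*)^J$, which we write additively. The simple roots $\alpha_j=(g_{lj}(0))_{l\in J}$ are independent over $\Z$, since $q$ is not a root of unity. They generate a monoid $R_+$, which orders the weights. The chosen square root of $q$ defines $\pm\alpha_j/2$. The algebra $U$ is graded by giving $x^\pm_{j,m}$ the weight $\pm\alpha_j$, the height $\pm1$ and the degree $m$. We write $U_{(s)}$ for the part of height $s$.

An \emph{$l$-weight} is a tuple $\bP=(\Psi_j(u))_{j\in J}$ of invertible series $\Psi_j(u)=\sum_m\Psi_{j,m}u^m\in\C[[u^{N_j}]]$. Its weight is $\bP(0)$. The $l$-weights are multiplied componentwise, and $[\lambda]$ denotes the constant $l$-weight of weight $\lambda$. The $I$-tuples of \cite{W} are recovered by the rule $\Psi_{\sigma(l)}(u)=\Psi_l(\omega u)$.

\begin{definition}
For $l\in I$ and $a\in\C^*$, let $\bP_{l,a}$ be the $l$-weight whose $j$th component is the product of the $1-\omega^rau$ over all $1\leq r\leq M$ such that $\sigma^r(l)=j$. For $i\in J$, put
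\[
\tP_{i,a}=\bP_{i,a}^{-1}\prod_{l\in I,\ l\sim i}\bP_{l,aq},\qquad A_{i,a}=(g_{ji}(au))_{j\in J}.
\]
\end{definition}

For $i\in J$, the $l$-weight $\bP_{i,a}$ has $1-(au)^{N_i}$ in position $i$ and $1$ elsewhere. Moreover $\bP_{\sigma(l),a}=\bP_{l,\omega^{-1}a}$. The $l$-weight $\tP_{i,a}$ is the one denoted $\tP_{\bar i,a}$ in \cite{W}. Since $C_{j,\sigma^r(i)}=C_{\sigma^{-r}(j),i}$, the definition of $g_{ji}$ reads
\[
A_{i,a}=[\alpha_i]\,\frac{\bP_{i,aq^{-2}}}{\bP_{i,aq^{2}}}\prod_{l\sim i}\frac{\bP_{l,aq}}{\bP_{l,aq^{-1}}},
\]
or equivalently
\begin{equation}\label{eq:key}
\bP_{i,a}\tP_{i,a}A_{i,a}^{-1}=[-\alpha_i]\,\bP_{i,aq^2}\tP_{i,aq^{-2}}.
\end{equation}

\section{Borel subalgebras}\label{sec:borel}

The Borel subalgebra is not generated by the Drinfeld generators which it contains. We get around this by enlarging it slightly. We then prove the coproduct formula which makes $q$-characters multiplicative.

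\subsection{Generators}

The Borel subalgebra $B=\mathcal{U}_q(\mathfrak{b}^\sigma)$ is the graded Hopf subalgebra generated by $e_j^+$ and $k_j^{\pm1}$, $j\in J\sqcup\{0\}$.

Let $P^\pm$ be the subalgebra generated by the $x^\pm_{j,m}$ with $m\geq0$. Let $P^0$ be the one generated by the $\phi_{j,m}$ and the $k_j^{-1}$. By \eqref{eq:phix} and \eqref{eq:comm}, the spaces
\[
P^{\geq}=P^0P^+,\qquad P=P^-P^0P^+
\]
are subalgebras of $U$, and
\begin{equation}\label{eq:bracket}
[E,x^-_{j,p}]\in P^{\geq}\qquad(E\in P^+,\ p\geq0).
\end{equation}

\begin{theorem}\label{thm:borel}
\begin{enumerate}
\item {\rm\cite[Remark~2.3, Proposition~9.3]{D15}} The algebra $B$ contains $P^{\geq}$ and the $x^-_{j,p}$ with $p>0$, and $B=(B\cap U^-)P^0P^+$.
\item {\rm\cite[Proposition~2.1]{JM}} Up to a Laurent monomial in the $k_j$, the generator $e^+_0$ is a polynomial in the $x^-_{j,0}$ and $x^-_{j,1}$.
\end{enumerate}
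\end{theorem}

In particular $P^{\geq}\subset B\subset P$.

\subsection{Coproduct formula}

We recall two facts. Let $\mathcal{N}=\sum_{j,m}Ux^+_{j,m}$. By \cite[Section~2.4]{H10}, which is based on \cite{D00,JM}, we have coefficientwise
\begin{equation}\label{eq:weak}
\Delta(\phi_j(u))\equiv\phi_j(u)\otimes\phi_j(u)\pmod{\mathcal{N}\otimes U+U\otimes\mathcal{N}}.
\end{equation}

Next, let $T$ be the Lusztig automorphism attached to the dominant translation $\lambda=\sum_j\lambda_j$ of \cite[Section~1]{D15}. It fixes $U^0$ pointwise and sends $x^\pm_{j,m}$ to a non-zero multiple of $x^\pm_{j,m\mp N_j}$ \cite[Definition~3.4, Remark~4.2]{D15}. For a simple reflection, Lusztig's formula \cite[Section~37.3]{Lu} reads $\Theta^{(j)}\Delta(T_jx)=(T_j\otimes T_j)(\Delta x)\,\Theta^{(j)}$, where $\Theta^{(j)}$ is a power series in $T_j(e_j^-)\otimes T_j(e_j^+)$ with constant term $1$. Apply it along a reduced expression of $\lambda$. The roots which occur have the form $m\delta-\alpha$ with $0\neq\alpha\in R_+$, so we obtain
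\begin{equation}\label{eq:theta}
\Theta\,\Delta(Tx)=(T\otimes T)(\Delta x)\,\Theta\qquad(x\in U)
\end{equation}
for a formal sum $\Theta=1+\sum_{s>0}\Theta_s$ with $\Theta_s\in U\otimes U_{(s)}$.

The next lemma is obtained in \cite[Section~3.2]{W} from the universal $R$-matrix.

\begin{lemma}\label{lem:coprod}
The coefficients of $\Delta(\phi_j(u))-\phi_j(u)\otimes\phi_j(u)$ belong to $\bigoplus_{s>0}U\otimes U_{(s)}$.
\end{lemma}

\begin{proof}
Let $y\in U\otimes U_{(s)}$ be the non-zero component of $\Delta(\phi_{j,m})$ for which $s$ is smallest. Since $T$ fixes $\phi_{j,m}$, the lowest term of \eqref{eq:theta} gives $(T\otimes T)y=y$.

By Theorem~\ref{thm:tri}, $U\otimes U$ is graded by the weights and degrees of its four tensor factors $U^\pm$. On a non-zero weight of $U^\pm$, the map $T$ shifts the degree by a non-zero amount. So $T\otimes T$ moves every graded component other than $U^0\otimes U^0$ along an infinite orbit. Hence $y\in U^0\otimes U^0$ and $s=0$.

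The other components of $\Delta(\phi_{j,m})$ lie in $U\otimes\mathcal{N}$, and $U^0\otimes U^0$ meets $\mathcal{N}\otimes U+U\otimes\mathcal{N}$ trivially. Therefore \eqref{eq:weak} identifies $y$.
\end{proof}

\section{Category $\cO$ and $q$-characters}\label{sec:O}

We recall the definitions of \cite{HJ,W}, and we prove the properties of the category $\cO$ on which the formulation of the $Q\tQ$-systems depends.

\subsection{Category $\cO$}

\begin{definition}
A $B$-module is in the category $\cO$ if it is the direct sum of finite-dimensional weight spaces for the $k_j$, and its weights lie in a finite union of cones $\mu-R_+$.
\end{definition}

Let $\bP$ be an $l$-weight. By Theorem~\ref{thm:borel}(1), there is a unique simple $B$-module $L(\bP)$ with a non-zero vector $v_0$ such that
\[
x^+_{j,m}v_0=0\quad(m\geq0),\qquad\phi_j(u)v_0=\Psi_j(u)v_0 .
\]
By Theorem~\ref{thm:tri}, the same conditions define a simple $P$-module $\hL(\bP)=P^-v_0$. Its dual is a right $P$-module, with $(\xi x)(v)=\xi(xv)$. Let $\xi_0$ be the functional which takes the value $1$ on $v_0$ and vanishes on the lower weight spaces. Then $\xi_0x^-_{j,p}=0$ and $\xi_0\phi_j(u)=\Psi_j(u)\xi_0$, so that
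\begin{equation}\label{eq:first}
\xi_0x^+_{j,m}x^-_{l,p}=\delta_{jl}\Psi_{j,m+p}\,\xi_0\qquad(m>0,\ p\geq0).
\end{equation}

\begin{lemma}\label{lem:dual}
\begin{enumerate}
\item A functional $\xi$ on $\hL(\bP)$ is zero if $\xi(v_0)=0$ and $\xi x^-_{l,p}=0$ for all $l\in J$ and $p\geq0$.
\item The space $\xi_0P^+$ separates the vectors of $\hL(\bP)$, and the $B$-submodule $Bv_0$ of $\hL(\bP)$ is isomorphic to $L(\bP)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\hL(\bP)=P^-v_0$. For (2), the common kernel of $\xi_0P^+=\xi_0P$ is a proper $P$-submodule, hence zero. So every non-zero weight vector is sent to $v_0$ by an element of $P^+$. As $P^+\subset B$, the module $Bv_0$ is simple.
\end{proof}

\begin{theorem}\label{thm:simples}
The simple objects of $\cO$ are the $L(\bP)$ with $\bP$ rational. For such $\bP$, the restriction of $\xi_0P^+$ to $L(\bP)$ is the graded dual of $L(\bP)$.
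\end{theorem}

\begin{proof}
In a simple object, a maximal weight space contains a common eigenvector $v_0$ of the $\phi_{j,m}$. So the object is some $L(\bP)$. The vectors $x^-_{j,p}v_0$, $p>0$, are linearly dependent. Applying the $x^+_{j,m}$ to a relation among them gives a linear recurrence for the $\Psi_{j,m}$. Thus $\bP$ is rational.

Conversely, let $\bP$ be rational. Let $D_r$ be the span of the $\xi_0w$, where $w$ is a word of length $r$ in the generators of $P^+$. By Lemma~\ref{lem:dual}(2), it is enough to show that each $D_r$ is finite-dimensional. By \eqref{eq:first} and Lemma~\ref{lem:dual}(1), the $\xi_0x^+_{j,m}$ satisfy for large $m$ the same recurrence as the $\Psi_{j,m}$. So $D_1$ is finite-dimensional.

Suppose that $D_r$ is finite-dimensional, with $r\geq1$. Then $D_r=\sum_{l}\sum_{p\leq d}D_{r-1}x^+_{l,p}$ for some $d$. For $m>d+M$, Lemma~\ref{lem:str} gives
\[
D_rx^+_{j,m}\subset\sum_{l}\sum_{0\leq p<m}D_rx^+_{l,p}.
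\]
By induction on $m$, the space $D_{r+1}$ is the sum of the $D_rx^+_{l,p}$ with $p\leq d+M$. It is therefore finite-dimensional.
\end{proof}

\subsection{$q$-characters}

Let $\cE_l$ be the commutative ring of formal $\Z$-linear combinations of $l$-weights which have finitely many terms of each weight, all weights lying in a finite union of cones $\mu-R_+$. Let $\cE$ be the subring of combinations of constant $l$-weights. For $V$ in $\cO$, put
\[
\chi_q(V)=\sum_{\bP}\dim(V_{\bP})\,\bP\in\cE_l,\qquad\chi(V)=\sum_\mu\dim(V_\mu)\,[\mu]\in\cE,
\]
where $V_{\bP}$ is the generalized eigenspace of the $\phi_j(u)$ with eigenvalue $\bP$. By transposition, both can be computed in the graded dual of $V$.

The ring $K_0(\cO)$ consists of the formal sums $\sum n_{\bP}[L(\bP)]$, over rational $\bP$, such that $\sum|n_{\bP}|\,\chi(L(\bP))\in\cE$. Each $V$ in $\cO$ has a class $[V]$, defined by its multiplicities as in \cite[Section~9.6]{K}. The product is induced by the tensor product, and $\chi_q$ extends additively to $K_0(\cO)$.

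Each $[\mu]$ is the $q$-character of a one-dimensional module. In this way $\cE$ is a subring of $K_0(\cO)$, on which $\chi_q$ is the identity. The elements $[\mu](1+\text{terms of negative weight})$ of $\cE$ are invertible.

\begin{proposition}\label{prop:ring}
The map $\chi_q:K_0(\cO)\to\cE_l$ is an injective ring homomorphism.
\end{proposition}

\begin{proof}
Injectivity holds because $\chi_q(L(\bP))$ is $\bP$ plus terms of lower weight. A weight space of $V\otimes W$ is a finite sum of spaces $V_\mu\otimes W_\nu$. By Lemma~\ref{lem:coprod}, $\phi_j(u)$ acts on this sum by a block triangular matrix with diagonal blocks $\phi_j(u)\otimes\phi_j(u)$. Hence $\chi_q(V\otimes W)=\chi_q(V)\chi_q(W)$.
\end{proof}

\section{$Q\widetilde{Q}$-systems}\label{sec:QQ}

We state the theorem, compute the two $q$-characters, and deduce the theorem from \eqref{eq:key}.

\subsection{Formulation}

For $l\in I$, $i\in J$ and $a\in\C^*$, let $L^+_{l,a}=L(\bP_{l,a})$ and $X_{i,a}=L(\tP_{i,a})$. They are in $\cO$ by Theorem~\ref{thm:simples}. In $K_0(\cO)$, put
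\[
Q_{l,a}=\frac{[L^+_{l,a}]}{\chi(L^+_{l,a})},\qquad
\tQ_{i,a}=\frac{[X_{i,aq^{-2}}]}{\chi(X_{i,aq^{-2}})\left(\left[\frac{\alpha_i}{2}\right]-\left[-\frac{\alpha_i}{2}\right]\right)} .
\]

\begin{theorem}\label{thm:QQ}
For every twisted type, every $i\in J$ and every $a\in\C^*$, we have in $K_0(\cO)$
\begin{equation}\label{eq:QQ}
\left[\frac{\alpha_i}{2}\right]Q_{i,aq^{-1}}\tQ_{i,aq}-\left[-\frac{\alpha_i}{2}\right]Q_{i,aq}\tQ_{i,aq^{-1}}=\prod_{l\in I,\ l\sim i}Q_{l,a}.
\end{equation}
\end{theorem}

Since $Q_{\sigma(l),a}=Q_{l,\omega^{-1}a}$, the right-hand side can be written with indices in $J$. In type $A_{2n}^{(2)}$ it is
\[
Q_{i-1,a}Q_{i+1,a}\quad(i<n),\qquad Q_{n-1,a}Q_{n,-a}\quad(i=n),
\]
where the first factor is omitted for $i=1$. In the other types, the orbit of $j\in J\setminus\{i\}$ contains $-C^\sigma_{j,i}$ neighbours of $i$. When there are any, they consist of $j$ alone or of the whole orbit. So the right-hand side is
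\[
\prod_{j\,|\,C^\sigma_{j,i}=-1}Q_{j,a}\prod_{j\,|\,C^\sigma_{j,i}=-2}Q_{j,a}Q_{j,-a}\prod_{j\,|\,C^\sigma_{j,i}=-3}Q_{j,a}Q_{j,a\omega}Q_{j,a\omega^2},
\]
with $j\in J$. These are the relations of \cite[Section~5.1]{W}.

\subsection{Modules with polynomial highest $l$-weight}

For $\beta\in R_+$, let $P^+_\beta$ be the part of $P^+$ of weight $\beta$.

\begin{lemma}\label{lem:smooth}
Let $G$ be a right $P^{\geq}$-module generated by a vector $\xi$. Suppose that, for all $j\in J$, we have $\xi\phi_j(u)=\Psi_j(u)\xi$ and $\xi x^+_{j,m}=0$ for large $m$. Then:
\begin{enumerate}
\item every vector of $G$ is killed by the $x^+_{j,m}$ for large $m$;
\item the weight space $G_\beta=\xi P^+_\beta$ is finite-dimensional, and it has no $l$-weight other than $[-\beta]\bP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\eta x^+_{j,m}=0$ for all $j$ and all $m\geq d$. We claim that
\[
\eta x^+_{l,p}x^+_{j,m}=0\qquad\text{whenever }p,m\geq0,\quad p+m\geq2d+M.
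\]
Fix $p+m$ and use descending induction on $p$. The case $p\geq d$ is clear. If $p<d$, then $m-M\geq d$. So $\eta$ is killed by the products of the second kind in Lemma~\ref{lem:str}, and by induction it is killed by those of the first kind. This proves the claim. Hence the vectors killed by the large modes form a $P^+$-submodule, and (1) follows from $G=\xi P^+$.

By (1), only finitely many words $w$ of a given length satisfy $\xi w\neq0$. So $G_\beta$ is finite-dimensional. If $w$ has weight $\beta$, then by \eqref{eq:phix} the series $\xi w\phi_j(u)$ equals $([-\beta]\bP)_j(u)\,\xi w$ plus terms $\xi w'$ with $w'$ of weight $\beta$ and of higher degree than $w$. Thus $\phi_j(u)$ is triangular for the finite filtration of $G_\beta$ by degree, which gives (2).
\end{proof}

\begin{corollary}\label{cor:Q}
If $\bP$ is polynomial and $\bP(0)$ is the trivial weight, then $\chi_q(L(\bP))=\bP\,\chi(L(\bP))$. In particular $\chi_q(Q_{l,a})=\bP_{l,a}$.
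\end{corollary}

\begin{proof}
By \eqref{eq:first} and Lemma~\ref{lem:dual}(1), $\xi_0x^+_{j,m}=0$ for $m>\deg\Psi_j$. Apply Lemma~\ref{lem:smooth} to the graded dual of $L(\bP)$.
\end{proof}

\subsection{Character of $X_{i,a}$}

Fix $i\in J$ and $a\in\C^*$. Write $N=N_i$ and $b_k=aq^{-2k}$, and for $k\geq0$ put
\[
\bP^{(k)}=\tP_{i,a}A_{i,b_0}^{-1}A_{i,b_1}^{-1}\cdots A_{i,b_{k-1}}^{-1}.
\]

\begin{lemma}\label{lem:coeff}
There are non-zero scalars $c_0,c_1,\dots$ such that, with $c_{-1}=0$,
\[
\Psi^{(k)}_{j,m}=\delta_{ij}\,(c_kb_k^m-c_{k-1}b_{k-1}^m)\qquad(j\in J,\ m>M,\ N_j\mid m).
\]
\end{lemma}

\begin{proof}
Induction on $k$ with \eqref{eq:key} gives
\[
\bP^{(k)}=[-k\alpha_i]\,\frac{\bP_{i,b_{-1}}}{\bP_{i,b_{k-1}}\bP_{i,b_k}}\prod_{l\sim i}\bP_{l,qb_k}.
\]
The components of the last product are polynomials of degree at most $M$, which settles the case $j\neq i$. Its $i$th component is $1$, unless $i\sim\sigma(i)$, in which case $N=1$ and it is $1+qb_ku$. Therefore
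\[
\Psi^{(k)}_i(u)=\mathrm{const}+\frac{c_k}{1-(b_ku)^N}+\frac{c'_k}{1-(b_{k-1}u)^N}.
\]
Here $c'_0=0$, and $c_k\neq0$ because $q$ is not a root of unity. Now
\[
g_{ii}(u)=\frac{q^{2N}-u^N}{1-q^{2N}u^N},\quad\text{multiplied by }\frac{q^{-1}+u}{1+q^{-1}u}\text{ if }i\sim\sigma(i).
\]
In all cases $g_{ii}(1)=-1$. Comparing the poles at $u=b_k^{-1}$ in $\Psi_i^{(k+1)}(u)=\Psi_i^{(k)}(u)/g_{ii}(b_ku)$, we get $c'_{k+1}=-c_k$.
\end{proof}

\begin{example}
In type $A_2^{(2)}$, with $a=1$,
\[
\Psi^{(k)}(u)=\frac{q^{-k}(1-q^2u)(1+q^{1-2k}u)}{(1-q^{2-2k}u)(1-q^{-2k}u)},\qquad c_k=q^{-k}\,\frac{1-q^{2k+2}}{1-q}.
\]
\end{example}

\begin{lemma}\label{lem:string}
In the dual of $\hL(\tP_{i,a})$ there are vectors $\xi_k\in\xi_0P^+_{k\alpha_i}$, $k\geq1$, such that, with $\xi_{-1}=0$, we have for all $k\geq0$ and $j\in J$
\begin{align}
\xi_k\phi_j(u)&=\Psi^{(k)}_j(u)\,\xi_k,\label{eq:a}\\
\xi_kx^-_{j,p}&=\delta_{ij}\,c_{k-1}b_{k-1}^p\,\xi_{k-1}&&(p\geq0),\label{eq:b}\\
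\xi_kx^+_{j,m}&=\delta_{ij}\,b_k^m\,\xi_{k+1}&&(m>M).\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
Relations \eqref{eq:a} and \eqref{eq:b} hold for $k=0$. Suppose that they hold for $k$, and that \eqref{eq:c} holds for $k-1$ if $k\geq1$. For $m>M$ and $p\geq0$, relation \eqref{eq:comm} and Lemma~\ref{lem:coeff} give
\begin{align*}
\xi_kx^+_{j,m}x^-_{l,p}&=\xi_kx^-_{l,p}x^+_{j,m}+\delta_{jl}\,\xi_k\phi_{j,m+p}\\
&=\delta_{ij}\delta_{il}\bigl(c_{k-1}b_{k-1}^{m+p}+c_kb_k^{m+p}-c_{k-1}b_{k-1}^{m+p}\bigr)\xi_k\\
&=\delta_{ij}\delta_{il}\,c_kb_k^{m+p}\,\xi_k .
\end{align*}
By Lemma~\ref{lem:dual}(1), $\xi_kx^+_{j,m}=0$ for $j\neq i$, and $b_k^{-m}\xi_kx^+_{i,m}$ does not depend on $m>M$. Call this vector $\xi_{k+1}$. Then \eqref{eq:c} holds for $k$, and the calculation above is \eqref{eq:b} for $k+1$. Finally, \eqref{eq:c} allows us to replace $t$ by $b_k$ in \eqref{eq:phix}. This gives $\xi_{k+1}\phi_j(u)=\Psi^{(k)}_j(u)\,g_{ji}(b_ku)^{-1}\xi_{k+1}$, which is \eqref{eq:a} for $k+1$.
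\end{proof}

\begin{theorem}\label{thm:X}
We have
\[
\chi_q(X_{i,a})=(1-[-\alpha_i])\,\chi(X_{i,a})\sum_{k\geq0}\bP^{(k)}.
\]
\end{theorem}

\begin{proof}
Restrict the $\xi_k$ to $X_{i,a}$. The relations of Lemma~\ref{lem:string} remain valid, with $p>0$ in \eqref{eq:b}, since they then involve only elements of $B$. Put
\[
D^k=\xi_kP^+=\xi_kP^{\geq},\qquad G^k=D^k/D^{k+1}.
\]
Then $D^0\supset D^1\supset\cdots$ is a filtration of the graded dual of $X_{i,a}$, and it is finite on each weight space. By \eqref{eq:a} and \eqref{eq:c}, Lemma~\ref{lem:smooth} applies to $G^k$ and the image of $\xi_k$. Hence
\[
\chi_q(X_{i,a})=\sum_{k\geq0}\gamma_k\,\bP^{(k)},\qquad\gamma_k=\sum_{\beta\in R_+}\dim(G^k_\beta)\,[-\beta],
\]
where $G^k_\beta$ is the image of $\xi_kP^+_\beta$. We show that $\gamma_k$ does not depend on $k$. It then follows that $\chi(X_{i,a})=\gamma_0/(1-[-\alpha_i])$, which proves the theorem.

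Let $k\geq1$. For $E\in P^+$ and $p>0$, relations \eqref{eq:bracket} and \eqref{eq:b} give
\[
\xi_kE\,x^-_{i,p}\equiv c_{k-1}b_{k-1}^p\,\xi_{k-1}E\pmod{D^k}.
\]
The same congruence for $k+1$ shows that $D^{k+1}x^-_{i,p}\subset D^k$. So $x^-_{i,p}$ induces a map $G^k\to G^{k-1}$. This map equals $c_{k-1}b_{k-1}^pf_k$, where
\[
f_k:G^k\to G^{k-1},\qquad\xi_kE\mapsto\xi_{k-1}E .
\]
In particular $f_k$ is well defined, and it maps $G^k_\beta$ onto $G^{k-1}_\beta$. It remains to prove that $f_k$ is injective.

The kernel of $f_k$ is the common kernel of the maps induced by the $x^-_{i,p}$, $p>0$. It is therefore stable under $P^0$, by \eqref{eq:phix}. If it is non-zero, it contains a common eigenvector of the $\phi_j(u)$, represented by some $\eta\in D^k$. Its eigenvalue is a constant multiple of $\bP^{(k)}$, by Lemma~\ref{lem:smooth}(2).

The three vectors $\eta$, $\eta x^-_{i,N}$ and $\eta x^-_{i,2N}$ lie in $D^k$. By Lemma~\ref{lem:smooth}(1), we can choose $m>M$, divisible by $N$, such that $x^+_{i,m}$ sends all three into $D^{k+1}$. Let $\zeta$ be the class of $\eta x^+_{i,m}$ in $G^{k+1}$. For $p=N$ and $p=2N$, we have in $G^k$
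\[
\eta\,\phi_{i,m+p}=\eta\,x^+_{i,m}x^-_{i,p}-\eta\,x^-_{i,p}x^+_{i,m}=c_kb_k^p\,f_{k+1}(\zeta).
\]
Consequently the scalar
\[
b_k^{-p}\,\Psi^{(k)}_{i,m+p}=c_kb_k^m-c_{k-1}b_{k-1}^m\,q^{2p}
\]
takes the same value at $p=N$ and at $p=2N$. This is impossible, because $c_{k-1}\neq0$ and $q^{2N}\neq1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:QQ}}

For $b\in\C^*$, put
\[
S_b=\tP_{i,b}\sum_{k\geq0}A_{i,b}^{-1}A_{i,bq^{-2}}^{-1}\cdots A_{i,bq^{2-2k}}^{-1}.
\]
Theorem~\ref{thm:X} says that $\chi_q(\tQ_{i,bq^2})=[-\alpha_i/2]\,S_b$. Separating the term $k=0$ and applying \eqref{eq:key} to the others, we find
\[
\bP_{i,b}S_b=\bP_{i,b}\tP_{i,b}+[-\alpha_i]\,\bP_{i,bq^2}S_{bq^{-2}}.
\]
Take $b=aq^{-1}$. By Proposition~\ref{prop:ring} and Corollary~\ref{cor:Q}, the $q$-character of the left-hand side of \eqref{eq:QQ} is
\[
\bP_{i,b}S_b-[-\alpha_i]\,\bP_{i,bq^2}S_{bq^{-2}}=\bP_{i,b}\tP_{i,b}=\prod_{l\sim i}\bP_{l,a}.
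\]
This is the $q$-character of the right-hand side, and $\chi_q$ is injective. \qed

\begin{thebibliography}{99}

\bibitem{BLZ} V.~Bazhanov, S.~Lukyanov and A.~Zamolodchikov, \emph{Integrable structure of conformal field theory II. Q-operator and DDV equation}, Comm. Math. Phys. \textbf{190} (1997), 247--278.

\bibitem{Be} J.~Beck, \emph{Braid group action and quantum affine algebras}, Comm. Math. Phys. \textbf{165} (1994), 555--568.

\bibitem{D00} I.~Damiani, \emph{The $R$-matrix for (twisted) affine quantum algebras}, Representations and Quantizations (Shanghai, 1998), China High. Educ. Press, 2000, 89--144; arXiv:1111.4085.

\bibitem{D12} I.~Damiani, \emph{Drinfeld realization of affine quantum algebras: the relations}, Publ. Res. Inst. Math. Sci. \textbf{48} (2012), 661--733.

\bibitem{D15} I.~Damiani, \emph{From the Drinfeld realization to the Drinfeld--Jimbo presentation of affine quantum algebras: injectivity}, Publ. Res. Inst. Math. Sci. \textbf{51} (2015), 131--171; arXiv:1407.0341.

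\bibitem{FJMM} B.~Feigin, M.~Jimbo, T.~Miwa and E.~Mukhin, \emph{Finite type modules and Bethe ansatz equations}, Ann. Henri Poincar\'e \textbf{18} (2017), 2543--2579.

\bibitem{FH15} E.~Frenkel and D.~Hernandez, \emph{Baxter's relations and spectra of quantum integrable models}, Duke Math. J. \textbf{164} (2015), 2407--2460.

\bibitem{FH18} E.~Frenkel and D.~Hernandez, \emph{Spectra of quantum KdV Hamiltonians, Langlands duality, and affine opers}, Comm. Math. Phys. \textbf{362} (2018), 361--414.

\bibitem{FHR} E.~Frenkel, D.~Hernandez and N.~Reshetikhin, \emph{Folded quantum integrable models and deformed W-algebras}, Lett. Math. Phys. \textbf{112} (2022), Paper No.~80.

\bibitem{H10} D.~Hernandez, \emph{Kirillov--Reshetikhin conjecture: the general case}, Int. Math. Res. Not. (2010), no.~1, 149--193; arXiv:0704.2838.

\bibitem{H23} D.~Hernandez, \emph{Representations of shifted quantum affine algebras}, Int. Math. Res. Not. (2023), no.~13, 11035--11126.

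\bibitem{HJ} D.~Hernandez and M.~Jimbo, \emph{Asymptotic representations and Drinfeld rational fractions}, Compos. Math. \textbf{148} (2012), 1593--1623.

\bibitem{HN} D.~Hernandez and A.~Negu\c{t}, \emph{Borel and shifted category $\cO$}, arXiv:2603.00928.

\bibitem{JM} N.~Jing and K.~Misra, \emph{Vertex operators for twisted quantum affine algebras}, Trans. Amer. Math. Soc. \textbf{351} (1999), 1663--1690.

\bibitem{K} V.~Kac, \emph{Infinite-dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem{Lu} G.~Lusztig, \emph{Introduction to quantum groups}, Progress in Mathematics 110, Birkh\"auser, 1993.

\bibitem{MRV} D.~Masoero, A.~Raimondo and D.~Valeri, \emph{Bethe Ansatz and the spectral theory of affine Lie algebra-valued connections I, II}, Comm. Math. Phys. \textbf{344} (2016), 719--750, and \textbf{349} (2017), 1063--1105.

\bibitem{MY} E.~Mukhin and C.~A.~S.~Young, \emph{Affinization of category $\cO$ for quantum groups}, Trans. Amer. Math. Soc. \textbf{366} (2014), 4815--4847.

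\bibitem{N} A.~Negu\c{t}, \emph{Category $\cO$ for quantum loop algebras}, arXiv:2501.00724.

\bibitem{NW} A.~Negu\c{t} and K.~Wang, \emph{Folding shuffle algebras and twisted $q$-characters}, arXiv:2606.02471.

\bibitem{W} K.~Wang, \emph{$Q\widetilde{Q}$-systems for twisted quantum affine algebras}, arXiv:2204.08773.

\end{thebibliography}

\end{document}
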